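\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Fenchel-Willmore inequality by double counting]{A double counting proof of the Fenchel-Willmore inequality for submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp Fenchel-Willmore inequality of Ji and Kwong for a closed submanifold $\Sigma^n$ immersed, with any codimension, in a complete manifold $M$ with non-negative $n$-Ricci curvature and Euclidean volume growth. The proof measures one subset of $\Sigma\times M$ in two ways, and needs no information about the Jacobian of the normal exponential map. The same count leads to the characterization of equality.
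\end{abstract}
\maketitle

\section{Introduction}\label{sec intro}

A closed curve in $\mathbb R^3$ has total curvature at least $2\pi$, by a theorem of Fenchel \cite{Fenchel}. For a closed surface in $\mathbb R^3$, Willmore \cite{Willmore} bounded the integral of the squared mean curvature from below by $4\pi$. Chen \cite{Chen} showed that both results are instances of the inequality
$$\int_\Sigma|\sigma|^n\ge|\mathbb S^n|,$$
valid for every closed $\Sigma^n$ immersed in $\mathbb R^{n+m}$. Here $\sigma=\frac1n\operatorname{tr}\II$ is the normalized mean curvature vector.

If Euclidean space is replaced by a complete non-compact manifold $M^{n+m}$ with non-negative Ricci curvature, the constant has to be multiplied by the asymptotic volume ratio
$$\theta=\lim_{r\to\infty}\frac{|B(p,r)|}{|\mathbb B^{n+m}|\,r^{n+m}}.$$
For boundaries of bounded domains, the resulting inequality was proved by Agostiniani, Fogagnolo and Mazzieri \cite{AFM} using potential theory, and then by Wang \cite{Wang} using comparison geometry. Brendle \cite{Brendle2026} explains how it follows from the tube estimate of Heintze and Karcher \cite{HK}. Ji and Kwong obtained the following extension to all codimensions.

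\begin{theorem}[\cite{JK}]\label{thm main}
Let $n,m\ge1$, and let $(M^{n+m},g)$ be complete and non-compact, with $\theta>0$. Assume that its sectional curvature is non-negative or, if $m=1$, only that its Ricci curvature is. Then every closed immersed submanifold $\Sigma^n$ satisfies
\begin{equation}\label{ineq main}
\int_\Sigma|\sigma|^n\ge\theta|\mathbb S^n|.
\end{equation}
\end{theorem}

The purpose of this paper is to give a simpler proof. It works under an intermediate Ricci condition, stated in Theorem \ref{thm main'} below, which covers all the hypotheses considered in \cite{JK}.

We also recover the description of equality. Over $\Sigma^+=\{\sigma\ne0\}$, write a normal vector as $z=y+t\sigma/|\sigma|$, with $y$ in the subbundle $\widetilde T^\perp\Sigma^+$ orthogonal to $\sigma$. The symbol $dy^2$ stands for the fiber metric of this subbundle, extended to its total space by the induced connection. Let $\exp$ be the normal exponential map, let $N_r=\{p\in M:d(p,\Sigma)<r\}$, and put
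$$\cH=\{(x,z)\in T^\perp\Sigma^+:\langle\sigma(x),z\rangle\le0\},\qquad \cH_r=\cH\cap\{|z|<r\}.$$

\begin{theorem}[\cite{JK,PY}]\label{thm equality}
Assume the hypotheses of Theorem \ref{thm main} or of Theorem \ref{thm main'}.
\begin{enumerate}
\item[(a)] Equality holds in \eqref{ineq main} if and only if $\exp$ maps $\cH$ diffeomorphically onto its image and
\begin{equation}\label{eq metric}
\exp^*g=dt^2+dy^2+(1-t|\sigma|)^2g_\Sigma\quad\text{on }\cH.
\end{equation}
In that case $\Sigma$ is connected.
\item[(b)] If equality holds and $n\ge2$, then $\Sigma$ is embedded and umbilical, and $\sigma$ is parallel, of length $1/r_0$ with $r_0=\big(|\Sigma|/(\theta|\mathbb S^n|)\big)^{1/n}$. In terms of $r=r_0-t\ge r_0$, the metric \eqref{eq metric} is $dr^2+dy^2+(r/r_0)^2g_\Sigma$.
\item[(c)] If equality holds, then $|\exp\cH_r|/|N_r|\to1$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

All proofs known to us in higher codimension follow \cite{HK}: they bound the Jacobian of the normal exponential map and integrate the bound to estimate $|N_r|$. Ji and Kwong do this with two Riccati inequalities. Pan and Yi \cite{PY}, adapting a computation of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}, factor this Jacobian into the Jacobian of $\exp_x:T_xM\to M$ and the determinant of the Hessian of a squared distance function on $\Sigma$. Lee and Wei \cite{LW} carry the factorization over to weighted manifolds. The simplest treatment we know is that of Kwong, Lee and Ricci \cite{KLR}. They put the differential of the normal exponential map in block form and identify one block by means of Jacobi fields and the index form. They also give a second derivation of the Jacobian bound by Riccati comparison.

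We keep the idea of estimating $|N_r|$, but omit the Jacobian bound altogether. Consider the pairs $(x,p)\in\Sigma\times M$ for which the shortest geodesic from $x$ to $p$ is almost normal to $\Sigma$, with a tolerance that depends on $\sigma(x)$. For fixed $x$, the points $p$ come from a thin region of $T_xM$ whose volume is explicit, and $\exp_x$ does not increase volume. For fixed $p$, the points $x$ fill a small ellipsoid around the point of $\Sigma$ nearest to $p$, and the tolerance is chosen so that this ellipsoid has at least the volume of a fixed small ball. Fubini's theorem does the rest.

The geometric input is one use of the second variation formula, together with Bishop's comparison theorem at a point, which is already needed to define $\theta$. The proof of the inequality involves no Jacobi fields or focal points of $\Sigma$, no Riccati equation and no area formula on the normal bundle. It treats all codimensions at once, and does not single out the zeros of $\sigma$.

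The ingredients have precedents. Our two estimates correspond to the two factors of Pan and Yi, and the gain is that no identity relating those factors has to be proved. The test fields in Lemma \ref{lem hessian} are the ones used in \cite[Lemma 2.2]{JK} and \cite{KLR}. Detecting a zero of a map by the measure of the set where the map is small is the device behind Kac's counting formula \cite{Kac}, and averaging over critical points goes back to Chern and Lashof \cite{CL}. We have not found the resulting proof in the literature.

It remains to state the curvature condition. One writes $\Ric_k\ge0$ if
$$\sum_{i=1}^k\langle\bar R(v,e_i)e_i,v\rangle\ge0\quad\text{whenever }v,e_1,\dots,e_k\text{ are orthonormal}.$$
By averaging, this implies $\Ric_l\ge0$ for $k\le l\le n+m-1$, and in particular $\Ric\ge0$.

\begin{theorem}\label{thm main'}
Inequality \eqref{ineq main} holds for every closed $\Sigma^n$ immersed in a complete non-compact $M^{n+m}$ with $\Ric_n\ge0$ and $\theta>0$.
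\end{theorem}

Ji and Kwong \cite[Theorem 1.3]{JK} assume $\Ric_k\ge0$, with $k=\min(n,m-1)$ if $m>1$ and $k=n$ if $m=1$. Since $k\le n$, Theorem \ref{thm main'} contains their result, as well as Theorem \ref{thm main}. That $\Ric_n\ge0$ suffices was discovered by Pan and Yi \cite{PY}.

Section \ref{sec proof} contains the whole proof of Theorem \ref{thm main'}. In Section \ref{sec equality} we localize the count and deduce Theorem \ref{thm equality}.

\section{Proof of the Fenchel-Willmore inequality}\label{sec proof}

From now on $M$ and $\Sigma$ are as in Theorem \ref{thm main'}. We write $\bar D$ for the connection of $M$, and $\II(X,Y)=(\bar D_XY)^\perp$. The image in $M$ of a point $x\in\Sigma$ is also denoted by $x$.

Let $j(x,v)=|\det(D\exp_x)_v|$ for $v\in T_xM$. \emph{Bishop's theorem} \cite[\S III.4]{Chavel} says that if $\Ric\ge0$ and the geodesic $\gamma(s)=\exp_x(sv)$, $0\le s\le1$, is minimizing, then
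\begin{equation}\label{ineq bishop}
j(x,v)\le1.
\end{equation}
In Section \ref{sec equality} we also use its two standard complements: $j(x,sv)$ is non-increasing for $s\in[0,1]$, and $j(x,v)=1$ only if $\bar R(\cdot,\gamma')\gamma'=0$ along $\gamma$.

Define
$$K=\{(x,z)\in T^\perp\Sigma:d(\exp_xz,\Sigma)=|z|\},\qquad K^\circ=\bigcup_{0\le s<1}sK,$$
where $s$ acts on the fibers. The set $K$ is closed and star-shaped, meaning that $sK\subset K$ for $0\le s\le1$. Each point of $M$ is joined to a nearest point of $\Sigma$ by a normal geodesic, so $\exp K=M$.

\begin{lemma}\label{lem cut}
The set $\exp(K\setminus K^\circ)$ has measure zero. If $(x,z)\in K^\circ$, then $\exp_xz$ is not a cut point of $x$.
\end{lemma}

\begin{proof}
The Borel set $K\setminus K^\circ$ meets each ray of each fiber at most once. It is therefore null, and so is its image under the smooth map $\exp$. If $(x,z)\in K^\circ$, the geodesic $\exp_x(sz)$ still minimizes beyond $s=1$.
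\end{proof}

\begin{lemma}\label{lem hessian}
Let $(x,z)\in K^\circ$ and $p=\exp_xz$. The Hessian $Q$ at $x$ of the function $f=\frac12d(\cdot,p)^2$ on $\Sigma$ satisfies
$$Q\ge0,\qquad \tfrac1n\operatorname{tr}Q\le1-\langle\sigma(x),z\rangle.$$
\end{lemma}

\begin{proof}
The function $f$ is smooth near $x$ and has a minimum there, so $Q\ge0$. Let $e\in T_x\Sigma$ be a unit vector, and let $E$ be its parallel extension along $\gamma(s)=\exp_x(sz)$, $0\le s\le1$. Vary $\gamma$ through paths from $\Sigma$ to $p$, with variation field $(1-s)E$. The energy $\frac12\int_0^1|c'|^2$ of such a path $c$ is at least $f(c(0))$, with equality for $\gamma$. The second variation formula thus gives
\begin{equation}\label{ineq second variation}
0\le Q(e,e)\le1-\langle\II(e,e),z\rangle-\int_0^1(1-s)^2\langle\bar R(\gamma',E)E,\gamma'\rangle\,ds.
\end{equation}
Sum over an orthonormal basis of $T_x\Sigma$ and use $\Ric_n\ge0$.
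\end{proof}

The next lemma is the double count. In it we set
$$\lambda(x,z)=2-\langle\sigma(x),z\rangle.$$
Any constant greater than $1$ would do in place of $2$. Its only role is to make $\lambda$ strictly positive on $K^\circ$.

\begin{lemma}\label{lem count}
For every $r>0$,
$$|N_r|\le\int_\Sigma\int_{\{z\in T_x^\perp\Sigma:\,|z|<r\}}\lambda_+^n\,dz\,dx.$$
\end{lemma}

\begin{proof}
The pairs $(x,p)\in\Sigma\times M$ such that $p$ is not a cut point of $x$ form an open set, on which $v=\exp_x^{-1}p$ is smooth. Split $v=v^\top+v^\perp$ along $T_x\Sigma\oplus T_x^\perp\Sigma$, and let $G_\eps$ be the set of such pairs with
$$|v^\perp|<r\quad\text{and}\quad|v^\top|<\eps\lambda(x,v^\perp).$$

\emph{Fix $x$.} These two inequalities define a region of $T_xM$ whose section over $v^\perp=z$ is an $n$-ball of radius $\eps\lambda_+(x,z)$. By \eqref{ineq bishop}, the volume of $\{p:(x,p)\in G_\eps\}$ is at most the Euclidean volume of this region. Integrating over $x$,
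\begin{equation}\label{ineq upper}
\eps^{-n}|G_\eps|\le|\mathbb B^n|\int_\Sigma\int_{|z|<r}\lambda_+^n\,dz\,dx.
\end{equation}

\emph{Fix $p$.} By Lemma \ref{lem cut}, almost every $p\in N_r$ equals $\exp_{\bar x}\bar z$ with $(\bar x,\bar z)\in K^\circ$ and $|\bar z|<r$. Take $f$ and $Q$ from Lemma \ref{lem hessian}, so that $\bar\lambda:=\lambda(\bar x,\bar z)>\frac1n\operatorname{tr}Q\ge0$. Near $\bar x$ we have $v^\top=-\nabla f$. Hence, at the point of $\Sigma$ with normal coordinates $\eps\xi$ centered at $\bar x$,
$$|v^\top|=\eps|Q\xi|+o(\eps),\qquad|v^\perp|\to|\bar z|,\qquad\lambda\to\bar\lambda\qquad\text{as }\eps\to0.$$
If $|Q\xi|<\bar\lambda$, this point therefore lies in $G_\eps^p:=\{x:(x,p)\in G_\eps\}$ for all small $\eps$. Fatou's lemma in the variable $\xi$ and the arithmetic-geometric mean inequality give
\begin{equation}\label{ineq lower}
\liminf_{\eps\to0}\eps^{-n}|G_\eps^p|\ge\big|\{\xi\in\mathbb R^n:|Q\xi|<\bar\lambda\}\big|=|\mathbb B^n|\frac{\bar\lambda^n}{\det Q}\ge|\mathbb B^n|,
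\end{equation}
where the middle terms are infinite if $\det Q=0$.

Since $|G_\eps|=\int_M|G_\eps^p|\,dp$, Fatou's lemma in the variable $p$ turns \eqref{ineq lower} into $\liminf\eps^{-n}|G_\eps|\ge|\mathbb B^n||N_r|$. Compare this with \eqref{ineq upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main'}]
The set $N_r$ lies between concentric balls of radii $r$ and $r+\mathrm{const}$, so $r^{-n-m}|N_r|\to\theta|\mathbb B^{n+m}|$. Replace $z$ by $rz$ in Lemma \ref{lem count}, divide by $r^{n+m}$ and let $r\to\infty$. The result is
$$\theta|\mathbb B^{n+m}|\le\int_\Sigma\int_{|z|<1}\langle-\sigma,z\rangle_+^n\,dz\,dx.$$
Polar coordinates on the first factor of $\mathbb R^{n+1}\times\mathbb R^{m-1}$ show that $|\mathbb B^{n+m}|=|\mathbb S^n|\int_{\mathbb B^m}(z_1)_+^n\,dz$. Consequently
\begin{equation}\label{eq fiber}
\int_\Sigma\int_{|z|<1}\langle-\sigma,z\rangle_+^n\,dz\,dx=\frac{|\mathbb B^{n+m}|}{|\mathbb S^n|}\int_\Sigma|\sigma|^n,
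\end{equation}
and \eqref{ineq main} follows.
\end{proof}

\section{Equality case}\label{sec equality}

Equality is attained by round $n$-spheres and by convex plane curves in Euclidean space. Examples with $\theta<1$ are the cross-sections of a smoothly capped round cone $M_0^{n+1}$ of non-negative curvature, viewed in $M_0\times\mathbb R^{m-1}$; see \cite[Section 3]{JK}.

We begin with a local form of Lemma \ref{lem count}. Integrals over subsets of $T^\perp\Sigma$ are taken with respect to $dz\,dx$, and $C_r$ denotes $C\cap\{|z|<r\}$.

\begin{lemma}\label{lem local}
Every bounded Borel set $C\subset K$ satisfies $|\exp C|\le\int_Cj\,\lambda_+^n$.
\end{lemma}

\begin{proof}
Let $U\supset C$ be bounded and open in $T^\perp\Sigma$. In the definition of $G_\eps$, replace $|v^\perp|<r$ by $(x,v^\perp)\in U$. The proof of \eqref{ineq lower} then applies to almost every $p\in\exp C$. In the proof of \eqref{ineq upper}, keep the factor $j$:
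$$|G_\eps|\le\int_U\int_{\{w\in T_x\Sigma:\,|w|<\eps\lambda\}}j(x,z+w)\,dw\,dz\,dx=\eps^n|\mathbb B^n|\int_Uj\,\lambda_+^n+o(\eps^n),$$
because $j$ is continuous. Thus $|\exp C|\le\int_Uj\,\lambda_+^n$. Now take the infimum over $U$.
\end{proof}

In the next three lemmas we assume that equality holds in \eqref{ineq main}. Both sides of \eqref{eq fiber} are then equal to $\theta|\mathbb B^{n+m}|$.

\begin{lemma}\label{lem full}
If $C\subset K$ is closed and star-shaped and $\exp C=M$, then $\cH\subset C$ and $j=1$ on $\cH$.
\end{lemma}

\begin{proof}
By Bishop's theorem, $\phi=1_C\,j$ is at most $1$ and is non-increasing along the rays of each fiber. As $N_r=\exp C_r$, Lemma \ref{lem local} gives, for $0<s\le r$,
$$r^{-n-m}|N_r|\le\int_{|z|<1}\phi(x,sz)\Big(\frac2r-\langle\sigma,z\rangle\Big)_+^n.$$
Letting $r\to\infty$, we find $\theta|\mathbb B^{n+m}|\le\int_{|z|<1}\phi(x,sz)\langle-\sigma,z\rangle_+^n$. Since $s$ is arbitrary, \eqref{eq fiber} forces $\phi=1$ almost everywhere on the open set $\{\langle\sigma,z\rangle<0\}$. The closure of this set contains $\cH$, and $\{\phi=1\}=C\cap\{j=1\}$ is closed.
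\end{proof}

Taking $C=K$, we see that for $(x,z)\in\cH$ the geodesic $\gamma(s)=\exp_x(sz)$ realizes the distance from $\Sigma$ for all $s\ge0$, and that
\begin{equation}\label{eq flat}
\bar R(\cdot,\gamma')\gamma'=0.
\end{equation}
We will also use the following consequence.
\begin{itemize}
\item[$(*)$] If $(x,z)\in\cH$ and $(x',z')\in K$ have the same image under $\exp$, then $z$ and $z'$ are the same element of $TM$.
\end{itemize}
Indeed, $|z|=|z'|$, and we may suppose that this length is positive. The second geodesic, followed by the continuation of the first, realizes the distance from $\Sigma$. It therefore has no corner, and the two geodesics coincide.

\begin{lemma}\label{lem umbilic}
We have $|N_r\setminus\exp\cH_r|=O(r^m)$. Moreover $\II=\sigma g_\Sigma$ on $\Sigma^+$, and
\begin{equation}\label{eq pullback}
\exp^*g=|\nabla^\perp z|^2+(1-\langle\sigma,z\rangle)^2g_\Sigma\quad\text{on }\cH.
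\end{equation}
\end{lemma}

\begin{proof}
On $K\setminus\cH$ we have $\langle\sigma,z\rangle\ge0$, and so $j\lambda_+^n\le2^n$. The first assertion follows by applying Lemma \ref{lem local} to $K_r\setminus\cH$.

Let $(x,z)\in\cH$, and define $A_z$ by $\langle A_zX,Y\rangle=\langle\II(X,Y),z\rangle$. By \eqref{eq flat} and \eqref{ineq second variation}, applied to $sz$, we have $I-sA_z\ge0$ for all $s>0$. Hence $A_z\le0$.

A tangent vector to $T^\perp\Sigma$ at $(x,z)$, with horizontal part $X$ and vertical part $Z$, generates the Jacobi field along $\gamma$ with initial value $X$ and initial derivative $Z-A_zX$. By \eqref{eq flat} this field is affine in a parallel frame. So $D\exp(X,Z)$ is the parallel translate of $(I-A_z)X+Z$, and the Jacobian of $\exp$ is $\det(I-A_z)$. Using the first assertion, we obtain
$$\theta|\mathbb B^{n+m}|=\lim_{r\to\infty}\frac{|\exp\cH_r|}{r^{n+m}}\le\int_{\cH_1}\det(-A_z)\le\int_{\cH_1}\langle-\sigma,z\rangle^n=\theta|\mathbb B^{n+m}|.$$
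Equality in the arithmetic-geometric mean inequality now yields $A_z=\langle\sigma,z\rangle I$ on $\cH$. This proves \eqref{eq pullback} and, by linearity in $z$, that $\II=\sigma g_\Sigma$ on $\Sigma^+$.
\end{proof}

\begin{lemma}\label{lem embedded}
No point $x\in\Sigma^+$ has the same image in $M$ as another point $x'\in\Sigma$.
\end{lemma}

\begin{proof}
Suppose that it does. If $(x,z)\in\cH$, then $\exp_x(sz)$ realizes the distance from $\Sigma$, so $z$ is normal to the sheet through $x'$ as well. These vectors span $T_x^\perp\Sigma$, so the two sheets are tangent. The second sheet is then locally a graph $\{\exp_q\zeta(q)\}$ over the first, where the normal field $\zeta$ and its derivative vanish at $x$.

The points of this graph have distance zero from $\Sigma$. Since $\cH\subset K$, the pair $(q,\zeta(q))$ can lie in $\cH$ only if $\zeta(q)=0$. Thus $\langle\sigma,\zeta\rangle\ge0$ near $x$, and
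$$0\le\Delta_\Sigma\langle\sigma,\zeta\rangle(x)=n\langle\sigma(x),\sigma(x')-\sigma(x)\rangle.$$
It follows that, for $z=-\sigma(x)$, both $(x,z)$ and $(x',z)$ belong to the open set $\{\langle\sigma,\cdot\rangle<0\}\subset\cH$.

By \eqref{eq pullback}, $\exp$ is a local diffeomorphism on this set. So the two points have open neighborhoods $V$ and $V'$ in it, lying over disjoint parts of $\Sigma$, with $\exp V=\exp V'$. By $(*)$, $\exp(sV)=\exp(sV')$ for every $s>0$. Then $C=K\setminus\bigcup_{s>0}sV$ is closed and star-shaped, and $\exp C=M$. But $C$ does not contain $\cH$, which contradicts Lemma \ref{lem full}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm equality}]
Suppose that equality holds. Each component of $\Sigma$ satisfies \eqref{ineq main} by itself, so there is only one. Part (c) is immediate from Lemma \ref{lem umbilic}.

By $(*)$ and Lemma \ref{lem embedded}, each point of $\exp\cH$ has exactly one preimage in $K$. As $\exp:K\to M$ is proper, this preimage depends continuously on the point. Together with \eqref{eq pullback}, this shows that $\exp$ maps $\cH$ diffeomorphically onto its image. Formula \eqref{eq pullback} becomes \eqref{eq metric} once we know that $\sigma/|\sigma|$ is parallel on $\Sigma^+$. We check this in two cases.

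Let $n\ge2$ and $x\in\Sigma^+$. For each normal vector $z$ at $x$, one of $\pm z$ lies in $\cH$, so $\bar R(\cdot,z)z=0$ by \eqref{eq flat}. For $X\in T_x\Sigma$ and an orthonormal basis $\{e_i\}$ of $T_x\Sigma$, the traced Codazzi equation therefore reads
$$(n-1)\langle\nabla_X^\perp\sigma,z\rangle=\sum_{i=1}^n\langle\bar R(X,e_i)e_i,z\rangle=\Ric(X,z).$$
The last term is zero, because $\Ric\ge0$ and $\Ric(z,z)=0$. So $\sigma$ is parallel on $\Sigma^+$. Then $|\sigma|$ is a positive constant on each component of the non-empty open set $\Sigma^+$, so these components are closed in $\Sigma$, and $\Sigma^+=\Sigma$. Equality in \eqref{ineq main} gives $|\sigma|=1/r_0$, whence $1-t|\sigma|=(r_0-t)/r_0$. With Lemmas \ref{lem umbilic} and \ref{lem embedded}, this proves (b).

Let $n=1$, so that the sectional curvature is non-negative. Fix $x\in\Sigma^+$, and write $\Sigma$ near $x$ as $\exp_xw(u)$, where $u$ is arc length and $w(0)=0$. If $y\in\widetilde T_x^\perp\Sigma^+$, then $(x,sy)\in\cH$ for every real $s$. Toponogov's hinge comparison \cite[Theorem 2.2]{CE} gives
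$$|sy|\le d(\exp_x(sy),\exp_xw(u))\le|sy-w(u)|\quad\text{for all }s\in\mathbb R,$$
so $\langle y,w(u)\rangle=0$. In normal coordinates the Christoffel symbols satisfy $\Gamma(0)=0$ and $(\partial_a\Gamma)_0(a,a)=0$ for every vector $a$, so $w'''(0)=\bar D_u\sigma(x)$. Hence $\nabla^\perp_u\sigma$ is orthogonal to every $y$, that is, it is a multiple of $\sigma$. Thus $\sigma/|\sigma|$ is parallel.

Conversely, suppose that $\exp$ is injective on $\cH$ and that \eqref{eq metric} holds. Then, by \eqref{eq fiber},
$$|N_r|\ge|\exp\cH_r|=\int_{\cH_r}(1-\langle\sigma,z\rangle)^n\ge r^{n+m}\,\frac{|\mathbb B^{n+m}|}{|\mathbb S^n|}\int_\Sigma|\sigma|^n.$$
Letting $r\to\infty$ gives the reverse of \eqref{ineq main}. This completes the proof of (a).
\end{proof}

\end{document}
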